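\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,comma]{natbib}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\A}{\mathcal{A}_n}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\I}{\mathrm{I}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\scc}{s_{\mathrm c}}
\newcommand{\sdd}{s_{\mathrm d}}
\newcommand{\dsub}{d_{\mathrm{sub}}}
\DeclareMathOperator{\inj}{inj}

\title{\Large\bf A Sharp Fragmentation Transition for Co-evolving\\ Vertex and Edge Dynamics in Sparse Graphs}
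\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
We study a two-colour voter model on a sparse graph with $n$ vertices that evolves together with the colours. Colours are copied along edges at rate $\eta$, edges break at rate $1$, and two vertices of degree less than $d$ connect at a rate that depends on whether their colours agree. For every $d\geq3$ and every $\eta>0$ we prove that, on time scale $n$, the coloured graph converges locally to a diffusion on a one-parameter family of equilibria. When only vertices of equal colour connect, we prove that there is a sharp fragmentation transition. The critical value $\eta_c(d)$ is determined by an explicit continued fraction and does not depend on the initial colour densities. Below $\eta_c$ the graph splits into two camps, of asymptotically the initial sizes, in a time of order $\log n$. Above $\eta_c$ the colour density follows a Fisher--Wright diffusion until one colour holds all but $o(n)$ vertices. The proofs rest on a duality with a branching process of paths.
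\end{abstract}

\section{Introduction and main results}\label{sec1}

People adopt the opinions of their acquaintances, and they choose acquaintances who share their opinions. Models that contain both effects are called \emph{co-evolutionary}. The central prediction about them is a \emph{fragmentation transition} on sparse networks. If opinions are copied at a rate below a critical value, then the network quickly falls apart into like-minded camps. Above that value it settles in a long-lived mixed state, which slowly wanders towards consensus.

This prediction is hard to confirm, because two-way feedback removes the usual tools. The voter model is no longer attractive, and it is no longer dual to coalescing random walks in an autonomous environment. When degrees are bounded, neighbouring colours also remain correlated, so that mean-field equations are not exact.

In this paper we prove the prediction for a bounded-degree version of the dynamics of \citet{AdHR25}. We identify the critical value, construct the mixed states, and derive the diffusion limit throughout the parameter range (Theorems~\ref{thm1}--\ref{thm3}). No rate is assumed to be large or small. As far as we know, these are the first sharp threshold and the first diffusion limit for a voter model with two-way feedback on a graph of bounded degree.

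Section~\ref{sec:back} reviews earlier work, Section~\ref{sec:model} defines the model, Section~\ref{sec:res} states the theorems, and Section~\ref{sec:disc} discusses their meaning and their limitations.

\subsection{Background and earlier work}\label{sec:back}

On many large static graphs the voter model of \citet{HL75} separates time scales. It reaches a local equilibrium quickly, and the density that labels this equilibrium then follows a Fisher--Wright diffusion \citep{CG90,CCC16}. The question is what remains of this picture when the graph responds to the colours.

\paragraph{Earlier work for sparse graphs.}
In the model of \citet{HN06}, a vertex either copies a neighbour or redirects one of its edges, discordant or not, to a random like-minded vertex. On the basis of simulations with many opinions they conjectured a continuous phase transition. \citet{D12} considered two opinions on an Erd\H{o}s--R\'enyi graph and rewired only discordant edges. For rewiring to like-minded vertices they conjectured the following.
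\begin{itemize}
\item There is a single critical value, which does not depend on the initial density.
\item On one side of it the process stops quickly, with the density essentially unchanged.
\item On the other side it moves for order $n^2$ steps along a one-parameter family of quasi-stationary states, and ends with a negligible minority.
\end{itemize}
For models of this type the critical value has been approximated by moment closure \citep{VES08,SDHG14} and by following the proliferation of small motifs of discordant edges \citep{BG11}.

Rigorous diffusion limits are available when the graph does not respond to the colours. \citet{A24} treated the static random regular graph. \citet{A25} let its edges be rewired autonomously and expressed the diffusion constant as a continued fraction. Among results on sparse graphs, the latter is the closest to ours.

\paragraph{Earlier work for dense graphs.}
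\citet{BS17} proved that the dense version of the model of \citet{D12} fragments quickly for small copying rates and persists for large ones, without obtaining a sharp threshold. \citet{BDZ15} extended the fragmentation results to mean degree $n^a$, $0<a<1$. \citet{BBHM24} derived functional laws of large numbers for dense graphs that favour concordant edges. \citet{AdHR25} introduced the generator that we use and proved convergence to a diffusion on coloured graphons. In their limit the colours decorrelate completely, and polarisation is possible only if no edges are ever created.

\subsection{Model: Coupled dynamics with bounded degrees}\label{sec:model}

Fix $d\geq3$. Let $\cG_n$ be the set of simple graphs on $[n]$ with all degrees at most $d$, together with a colouring $\sigma\in\{0,1\}^n$. A vertex is \emph{unsaturated} if its degree is less than $d$. An edge is \emph{concordant} if its endpoints have the same colour, and \emph{discordant} otherwise.

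\paragraph{Generator.}
Fix $\eta>0$, $\scc>0$ and $\sdd\geq0$, and put $s_{00}=s_{11}=\scc$ and $s_{01}=s_{10}=\sdd$. Let $(G^n_t)_{t\geq0}$ be the Markov chain on $\cG_n$, with generator $\A$, that makes the following transitions.
\begin{itemize}
\item \textbf{Vertex updates.} Each vertex copies the colour of each of its neighbours at rate $\eta$.
\item \textbf{Edge updates.} Each edge is removed at rate $1$. Each pair of distinct, non-adjacent, unsaturated vertices with colours $i,j$ is connected at rate $s_{ij}$.
\end{itemize}
This is the dynamics of \citet{AdHR25} with equal disconnection rates, in which connections that would create a degree above $d$ are suppressed. We write $q(G)$ for the fraction of vertices of colour $1$ and $D(G)$ for the number of discordant edges, and put $q^n_t=q(G^n_t)$. Since $nq^n_t$ jumps by $+1$ and by $-1$ at the same rate $\eta D$, it is a martingale.

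\paragraph{Initial state.}
We let $n\to\infty$ with $dn$ even. We assume that $G^n_0$ is a deterministic $d$-regular graph with $o(n)$ cycles of each fixed length, and that
\begin{equation}\label{init}
q(G^n_0)\to u\in(0,1),\qquad \liminf_{n\to\infty}D(G^n_0)/n>0 .
\end{equation}
By conditioning, the results apply to the uniformly random $d$-regular graph with independent Bernoulli$(u)$ colours.

\subsection{Main results}\label{sec:res}

Let $\T$ be the $d$-regular tree, and let $\cP$ be the compact set of automorphism-invariant probability measures on $\{0,1\}^{\T}$. The \emph{density} of $\mu\in\cP$ is $\mu(\sigma_x=1)$. A \emph{coloured tree} $F$ is a finite subtree of $\T$ with a colouring, and $t_F(\mu)$ is the probability of that colouring under $\mu$. For $G\in\cG_n$, let $\inj(F,G)$ be the number of colour-preserving injective homomorphisms from $F$ to $G$, and put
\[
t_F(G)=\frac{\inj(F,G)}{n\,\alpha_F},\qquad \alpha_F=d\prod_{v\in F}\frac{(d-1)!}{(d-\deg_Fv)!}.
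\]
Here $\alpha_F$ is the number of embeddings of the uncoloured tree in $\T$ with the image of one vertex fixed. Enumerate the coloured trees and let $\dsub(\cdot,*)=\sum_m2^{-m}|t_{F_m}(\cdot)-t_{F_m}(*)|$. Convergence in $\dsub$ to an element of $\cP$ is local weak convergence.

\paragraph{The limiting equation.}
If $\sdd=0$, put $\gamma(q)=1$. If $\sdd>0$, let $\gamma(q)$ be the unique solution in $(-1,1)$ of
\begin{equation}\label{gamma}
\frac{\gamma}{(1-\gamma)^2}=\Bigl(\frac{\scc^2}{\sdd^2}-1\Bigr)q(1-q).
\end{equation}
This will be the correlation between the endpoints of a new edge. For $q\in(0,1)$ let $\varphi(i)=(i-q)/\sqrt{q(1-q)}$ and $\varphi_x=\varphi(\sigma_x)$. Given $\mu\in\cP$ of density $q$ and an edge $e=xy$ of $\T$, take the product of the marginals of $\mu$ on the two components of $\T-e$, weight it by $1+\gamma(q)\varphi_x\varphi_y$, and call the result $\cR_e\mu$. Let $\Omega$ be the generator of the voter model on $\T$ with rate $\eta$ per oriented edge. A path $(\mu_t)$ in $\cP$ of constant density $q$ is a \emph{solution} if
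\begin{equation}\label{flow}
\frac{\dd}{\dd t}\mu_t(f)=\mu_t(\Omega f)+\sum_{e\in E(F)}\bigl[(\cR_e\mu_t)(f)-\mu_t(f)\bigr]
\end{equation}
whenever $f$ depends only on the colours in a finite subtree $F$. It is \emph{entire} if it is defined for all $t\in\R$.

\paragraph{The branching process.}
Throughout the paper,
\[
a=2\eta(d-1),\qquad b=2\eta .
\]
Consider a Galton--Watson process whose particles have \emph{lengths} $k\geq1$. A particle of length $k$ has
\begin{itemize}
\item one child of length $k+1$, with probability $a/(a+b+k)$;
\item one child of length $k-1$, with probability $b/(a+b+k)$;
\item two children of lengths $i$ and $k-1-i$, with probability $1/(a+b+k)$ for each $0\leq i<k$.
\end{itemize}
Children of length $0$ are discarded. An event of the third kind is a \emph{cut}, and $N$ is the total number of cuts. Starting from one particle of length $k$, define
\begin{equation}\label{theta}
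r^*_k(\gamma)=\E_k\bigl[\gamma^N;\ \text{extinction}\bigr],\qquad \theta(\gamma)=1-r_1^*(\gamma),
\end{equation}
and put $r_0^*=1$. In particular, $\theta(1)$ is the survival probability. Finally, let
\begin{equation}\label{chi}
\chi(\eta)=(a-b)(1-y_1)-1,\qquad
y_1=\cfrac{a}{a+b+2-\cfrac{ab}{a+b+3-\cfrac{ab}{a+b+4-\cdots}}}\,.
\end{equation}

\begin{theorem}[Critical value and local equilibria]\label{thm1}\leavevmode
\begin{itemize}
\item[(a)] The function $\chi$ has a unique zero $\eta_c=\eta_c(d)\in(0,\infty)$. We have $\theta(1)>0$ if and only if $\eta>\eta_c$, and $\theta(1)\asymp\eta-\eta_c$ as $\eta\downarrow\eta_c$. If $|\gamma|<1$, then $\theta(\gamma)>0$.
\item[(b)] Let $q\in(0,1)$. If $\sdd=0$ and $\eta>\eta_c$, call an entire solution \emph{admissible} when $\inf_t\mu_t(\sigma_x\neq\sigma_y)>0$ for neighbours $x,y$. In all other cases call every entire solution admissible. There is exactly one admissible solution of density $q$, and it is constant in time. Denote its value by $\nu_q$.
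\item[(c)] Let $\nu_0$ and $\nu_1$ be the point masses at the constant colourings. Then $q\mapsto\nu_q$ is continuous on $[0,1]$, and for neighbours $x,y$,
\begin{equation}\label{arch}
\nu_q(\sigma_x\neq\sigma_y)=2\,\theta(\gamma(q))\,q(1-q).
\end{equation}
\end{itemize}
\end{theorem}

The next result says that the finite process moves along this family.

\begin{theorem}[Diffusion limit of the coloured graph process]\label{thm2}
The process $(q^n_{nt})_{t\geq0}$ converges weakly, in the Skorokhod topology, to the solution of
\begin{equation}\label{sde}
\dd Q_t=\sqrt{2\eta d\,\theta(\gamma(Q_t))\,Q_t(1-Q_t)}\;\dd W_t,\qquad Q_0=u,
\end{equation}
where $W$ is standard Brownian motion. Moreover, for every sequence $T_n\to\infty$,
\begin{equation}\label{collapse}
\sup_{T_n\leq t\leq n^{3/2}}\dsub\bigl(G^n_t,\nu_{q^n_t}\bigr)\to0\quad\text{in probability.}
\end{equation}
Consequently, $(G^n_{nt})_{t>0}$ converges weakly to $(\nu_{Q_t})_{t>0}$, uniformly on compact subsets of $(0,\infty)$.
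\end{theorem}

If $\sdd=0$, then the colours freeze at the \emph{fragmentation time} $\tau^n=\inf\{t\colon D(G^n_t)=0\}$, which is almost surely finite. Let $J^n$ be the total number of colour changes.

\begin{theorem}[Sharp fragmentation transition]\label{thm3}
Let $\sdd=0$.
\begin{itemize}
\item[(a)] If $\eta<\eta_c$, then $q^n_{\tau^n}\to u$ in probability, $J^n/n$ is tight, and there is a $C<\infty$ such that
\[
\PP\bigl(C^{-1}\log n\leq\tau^n\leq C\log n\bigr)\to1 .
\]
\item[(b)] If $\eta>\eta_c$, then $q^n_{\tau^n}$ converges in law to a Bernoulli$(u)$ variable, $J^n/n^2$ converges in law to the exit time of $u+W$ from $(0,1)$, and
\[
\lim_{t\downarrow0}\liminf_{n\to\infty}\PP(\tau^n>tn)=1 .
\]
\end{itemize}
\end{theorem}

\subsection{Discussion and outline}\label{sec:disc}

\paragraph{Consensus versus polarisation.}
For $\sdd=0$ the theorems establish, for our model, each item in the list of Section~\ref{sec:back}. The critical value depends neither on $u$ nor on $\scc$. The final minority fraction jumps from $u\wedge(1-u)$ to $0$ at $\eta_c$. In contrast, the fraction of discordant edges is the parabola $2\theta(1)q(1-q)$, whose height vanishes continuously with exponent $1$.

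\paragraph{The critical value.}
Evaluating \eqref{chi} gives $\eta_c(3)\approx1.33$ and $\eta_c(4)\approx0.59$. If $d\to\infty$ with $a$ fixed, then $\chi\to(a-2)/(a+2)$, so that $\eta_c(d)\sim1/d$. Replacing $y_1$ by $0$ gives the condition $2\eta(d-2)=1$. This is the pair approximation of \citet{VES08}, with rewiring probability $1/(1+2\eta)$. For our model it is too small for every $d$, by a factor that tends to $2$.

\paragraph{Limiting process.}
If $\sdd>0$, then the diffusion coefficient is positive on $(0,1)$ for every $\eta$, and there is no transition. If $\sdd=\scc$, then $\gamma=0$, the graph is autonomous, and $\theta(0)$ is the constant $\vartheta_{d,1/(\eta d)}$ of \citet{A25}. If $0<\sdd\neq\scc$, then $\theta(\gamma(q))$ is not constant in $q$, so the feedback produces a limit that is not a Fisher--Wright diffusion.

\paragraph{Limitations.}
We use two features of the model: the degrees are asymptotically equal, and the rate at which an edge breaks does not depend on the colours (as in the rule of Holme and Newman). The conjectures of \citet{HN06} and \citet{D12} for their own models, on Erd\H{o}s--R\'enyi graphs, are therefore not settled here. At $\eta=\eta_c$ and $\sdd=0$, Theorem~\ref{thm2} shows that the density does not move on time scale $n$, but we do not determine the final state.

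\paragraph{Summary of proofs.}
Only order $\sqrt n$ vertices are unsaturated, and this set is renewed on time scale $1/\sqrt n$. A new edge therefore joins two neighbourhoods that are independent given the colours of its endpoints. This leads to \eqref{flow}.

Now follow the ancestral lines of two vertices backwards in time. The path between them grows at rate $a$ and shrinks at rate $b$. When we pass the birth of one of its edges, the correlation between the ends factorises into $\gamma$ and the correlations along the two remaining pieces. This is the branching process. Representing a quadratic equation in this way goes back to \citet{M75}.

We find an explicit function $\psi$ that the mean generator of the branching process maps to $k\mapsto\chi k$. It locates the critical value, and it yields Lyapunov functions for the finite system in both phases. Long times are handled by compactness: every limit of the process around a late time is an admissible solution, and there is only one.

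\paragraph{Outline.}
Section~\ref{sec2} analyses the branching process and the limiting equation. Section~\ref{sec3} computes the action of $\A$ and derives \eqref{flow}. Section~\ref{sec4} proves the theorems. Constants $c,C\in(0,\infty)$ may change from line to line. They may depend on all fixed quantities, but not on $n$ or on the current graph.

\section{Limits of sparse coloured graph processes}\label{sec2}

\subsection{Local limits}

A vertex $x$ carries $d-\deg x$ \emph{free slots}. Let $S(G)$ be the total number of free slots, and let $\Gamma_R(G)$ be the number of cycles of length at most $R+1$.

\begin{lemma}[Compactness]\label{lem:comp}
If $G^n\in\cG_n$ satisfies $S(G^n)=o(n)$ and $\Gamma_R(G^n)=o(n)$ for every $R$, then a subsequence converges in $\dsub$ to an element of $\cP$.
\end{lemma}

\begin{proof}
Pass to a subsequence along which every $t_F(G^n)$ converges. For each $R$, the ball of radius $R$ around all but $o(n)$ vertices is isomorphic to the ball in $\T$. Hence the limits sum to $1$ over the colourings of a given tree, and they are consistent under adding a leaf. They depend only on the isomorphism class of $F$. Kolmogorov's extension theorem gives the claim.
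\end{proof}

\subsection{The branching process and the critical value}

For a sequence $(h_k)_{k\geq0}$ with $h_0=0$, define
\begin{equation}\label{Lambda}
(\Lambda h)_k=ah_{k+1}+bh_{k-1}+2\sum_{i=0}^{k-1}h_i-(a+b+k)h_k,\qquad k\geq1 .
\end{equation}
When a particle of length $k$ is replaced by its children, the sum of $h$ over the population changes on average by $(\Lambda h)_k/(a+b+k)$.

\begin{lemma}[An explicit test function]\label{lem:psi}
The function $\chi$ has a positive derivative and a unique zero $\eta_c$. For every $\eta$ there is a sequence $\psi$ with $\psi_0=0$ and $\psi_1=1$ such that
\begin{equation}\label{psi}
(\Lambda\psi)_k=\chi k,\qquad 1-y_1\leq\psi_k-\psi_{k-1}\leq1,\qquad |\psi_i+\psi_j-\psi_{i+j+1}|\leq4
\end{equation}
for all $k\geq1$ and $i,j\geq0$.
\end{lemma}

\begin{proof}
Let $X$ be the walk on the integers that steps down at rate $a$ and up at rate $b<a$, and let $T$ be its hitting time of $0$. Put $y_k=\E_k\exp(-\int_0^T(X_s+1)\,\dd s)$. Then $1=y_0>y_1>y_2>\cdots$ and
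\begin{equation}\label{yrec}
(a+b+k+1)y_k=ay_{k-1}+by_{k+1},\qquad k\geq1 .
\end{equation}
If we restrict the expectation to $\{\max_{s\leq T}X_s\leq m\}$, then the same recursion identifies $y_1$ with the $m$-th convergent in \eqref{chi}. So the continued fraction converges to $y_1$.

Let $I$ be the value of $\int_0^T(X_s+1)\,\dd s$ for the walk with rates $d-1$ and $1$, started at $1$. A time change gives
\[
\chi+1=(d-2)\,\E\bigl[b(1-\ee^{-I/b})\bigr].
\]
The right-hand side has a positive derivative in $b$. It tends to $0$ as $b\downarrow0$, and to $(d-2)\E I$ as $b\to\infty$. Since $I\geq2T$ and $\E T=1/(d-2)$, the latter limit is at least $2$. This proves the first claim.

Put $w_k=-(d-2)(b/a)^ky_k$ for $k\geq0$. By \eqref{yrec},
\begin{equation}\label{wrec}
aw_{k+1}+bw_{k-1}=(a+b+k+1)w_k,\qquad k\geq1 .
\end{equation}
Define $\psi_k$, $k\geq-1$, by $\psi_0=0$, $\psi_1=1$ and $\psi_{k+1}-2\psi_k+\psi_{k-1}=w_k$ for $k\geq0$. Then $\psi_{-1}=-a/b$, so formula \eqref{Lambda} at $k=0$ gives $(\Lambda\psi)_0=0$. The second difference of $k\mapsto2\sum_{i=0}^{k-1}\psi_i-k\psi_k$ at $k\geq1$ equals $-(k+1)w_k$. Hence the second differences of $\Lambda\psi$ vanish by \eqref{wrec}, and
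\[
(\Lambda\psi)_k=k(\Lambda\psi)_1=k\,(a-b-1+aw_1)=\chi k .
\]
Next, $\psi_k-\psi_{k-1}=1+\sum_{1\leq j<k}w_j$ and $\sum_{j\geq1}|w_j|\leq y_1$, which gives the second statement in \eqref{psi}. Finally, $\psi_k=gk+\sum_{j\geq1}(j\wedge k)|w_j|$ with $g=1+\sum_{j\geq1}w_j\in(0,1)$. The last statement follows because $\sum_jj|w_j|\leq(d-1)/(d-2)\leq2$.
\end{proof}

\begin{lemma}[Survival]\label{lem:surv}
We have $\theta(1)>0$ if and only if $\eta>\eta_c$, and $\theta(1)\asymp\eta-\eta_c$ as $\eta\downarrow\eta_c$.
\end{lemma}

\begin{proof}
Replace particles by their children one at a time, in breadth-first order. Let $\Psi$ be the sum of $\psi$ over the current population, and let $\Delta\Psi$ be its increment in one step. By \eqref{psi}, $|\Delta\Psi|\leq4$, and the conditional mean of $\Delta\Psi$ is $\chi k/(a+b+k)$ when a particle of length $k$ is replaced. Only finitely many populations have $\Psi$ below a given level, and extinction is possible from each. Hence, almost surely, either the process dies out or $\Psi\to\infty$.

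If $\chi\leq0$, then $\Psi$ is a non-negative supermartingale, and the process dies out from any initial length. Let $\chi>0$ and $\eps=\frac14\wedge\frac{\chi}{16(a+b+1)}$. Since $\ee^{-x}\leq1-x+x^2$ for $|x|\leq1$, the process $\ee^{-\eps\Psi}$ is a supermartingale. Its limit is the indicator of extinction, so $\theta(1)\geq1-\ee^{-\eps}$. As $\chi'(\eta_c)>0$, this also gives the linear lower bound.

For the upper bound, let $\eta>\eta_c$, but take $\psi$ and $y_1$ at the value $\eta_c$. Then
\[
(a+b+k)\,\E\Delta\Psi\leq2d(\eta-\eta_c),\qquad (a+b+k)\,\E(\Delta\Psi)^2\geq a(1-y_1)^2 .
\]
Since $\ee^{-x}\geq1-x+x^2/3$ for $|x|\leq1$, the process $\ee^{-\eps\Psi}$ is a submartingale for $\eps=6d(\eta-\eta_c)/(a(1-y_1)^2)$, provided $\eps\leq\frac14$. Thus $\theta(1)\leq\eps$.
\end{proof}

For the finite system we need a version of Lemma~\ref{lem:psi} with finitely many coordinates.

\begin{lemma}[A linear Lyapunov function]\label{lem:pi}
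Let $\chi\neq0$. There are $K\in\N$ and $\pi_1,\dots,\pi_K>0$ such that, for every sequence $h$ with
\begin{equation}\label{tri}
h_0=0,\qquad |h_{i+j}-h_i|\leq h_j\quad(i,j\geq0),
\end{equation}
the functional $V(h)=\sum_{k=1}^K\pi_kh_k$ satisfies
\[
V(\Lambda h)\geq\tfrac12\chi V(h)\quad\text{if }\chi>0,\qquad V(\Lambda h)\leq\tfrac12\chi V(h)\quad\text{if }\chi<0 .
\]
\end{lemma}

\begin{proof}
Let $m=\lceil a\rceil$ and $K>2m\vee(4am/|\chi|)$. Define $K\times K$ matrices $\Lambda^\pm$ by \eqref{Lambda}, with $h_{K+1}$ replaced by $\frac1m\sum_{j=1}^m(h_{K+1-j}\pm h_j)$. Under \eqref{tri} we have $\Lambda^-h\leq\Lambda h\leq\Lambda^+h$ in the first $K$ coordinates. Since $2-a/m>0$, both matrices are irreducible with non-negative off-diagonal entries. By \eqref{psi},
\[
|(\Lambda^\pm\psi)_k-\chi k|\leq2am\,\I[k=K]\leq\tfrac12|\chi|k .
\]
As $\psi_k\leq k$, this gives $\Lambda^-\psi\geq\frac12\chi\psi$ if $\chi>0$, and $\Lambda^+\psi\leq\frac12\chi\psi$ if $\chi<0$. Let $\pi$ be the left Perron--Frobenius eigenvector of $\Lambda^-$ in the first case and of $\Lambda^+$ in the second. Pairing it with $\psi$ shows that its eigenvalue is at least $\frac12\chi$, respectively, at most $\frac12\chi$.
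\end{proof}

\subsection{Uniqueness of entire solutions}

Fix $q\in(0,1)$ and write $\gamma=\gamma(q)$. For a solution of \eqref{flow}, let $r_k(t)=\mu_t(\varphi_x\varphi_y)$ with $x,y$ at distance $k$, so that $r_0=1$ and $|r_k|\leq1$. Taking $f=\varphi_x\varphi_y$ gives
\begin{equation}\label{pair}
\dot r_k=ar_{k+1}+br_{k-1}+\gamma\sum_{i+j=k-1}r_ir_j-(a+b+k)r_k,\qquad k\geq1 .
\end{equation}
The sequence $h_k=1-r_k=\mu_t(\sigma_x\neq\sigma_y)/(2q(1-q))$ satisfies \eqref{tri}. For $\gamma=1$, equation \eqref{pair} becomes
\begin{equation}\label{heq}
\dot h_k=(\Lambda h)_k-\sum_{i+j=k-1}h_ih_j .
\end{equation}

\begin{lemma}[Pair correlations]\label{lem:pair}
Every admissible solution has $r_k(t)=r_k^*(\gamma)$ for all $k$ and $t$. Moreover, $\sup_{k\geq1}|\gamma r_k^*(\gamma)|<1$ unless $\gamma=1$ and $\eta\leq\eta_c$.
\end{lemma}

\begin{proof}
For a sequence $(x_k)_{k\geq1}$, with the convention $x_0=1$, put
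\[
\Phi_\gamma(x)_k=\frac{ax_{k+1}+bx_{k-1}+\gamma\sum_{i+j=k-1}x_ix_j}{a+b+k}.
\]
The iterate $\Phi^m_\gamma(x)_k$ is the expectation of $\gamma^{N_m}$ times the product of $x$ over generation $m$, where $N_m$ counts the cuts in earlier generations. In particular, $\Phi_\gamma^m(0)\to r^*(\gamma)$. Since the solution is entire and bounded, \eqref{pair} gives
\begin{equation}\label{mild}
r_k(t)=\int_0^\infty(a+b+k)\,\ee^{-(a+b+k)s}\,\Phi_\gamma(r(t-s))_k\,\dd s .
\end{equation}
Let $\bar r_k=\sup_t|r_k(t)|$. We claim that
\begin{equation}\label{rem}
|r_k(t)-\Phi^m_\gamma(0)_k|\leq\Phi^m_{|\gamma|}(\bar r)_k-\Phi^m_{|\gamma|}(0)_k .
\end{equation}
This follows from \eqref{mild} by induction on $m$, using the following fact: if $|z|\leq Z$ and $|x-z|\leq X-Z$, and likewise for the primed quantities, then $|xx'-zz'|\leq XX'-ZZ'$.

The right-hand side of \eqref{rem} is at most $\E_k[|\gamma|^{N_m};\text{ generation $m$ is non-empty}]$. This tends to $0$ if $\eta\leq\eta_c$. It also tends to $0$ if $|\gamma|<1$, because each particle is cut with probability at least $1/(a+b+1)$, so that $N=\infty$ on survival.

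There remains the case $\gamma=1$, $\eta>\eta_c$. As $r^*=r^*(1)$ is a fixed point of the monotone map $\Phi_1$, it suffices by \eqref{rem} to show that $\bar r\leq r^*$. From \eqref{mild} we get $\bar r\leq\Phi_1(\bar r)$ and $r_1(t)\geq(b+1-a)/(a+b+1)>-1$. Admissibility then gives $\bar r_1<1$.

Almost surely, every particle of length at least $2$ has a descendant of length $1$. Indeed, follow the longest child in each generation. This line cannot end before it reaches length $1$. Its length increases by $1$ with probability $a/(a+b+k)$ and decreases otherwise. So it keeps returning to a finite set, from which it reaches $1$ with positive probability. It follows that the process survives if and only if it contains infinitely many particles of length $1$.

Start from a particle of length $k$ and stop each line of descent at its first later particle of length $1$. Let $\xi\leq\infty$ be the number of stopped particles, and let $g_k(s)=\E_k[s^\xi]$ for $s\in[0,1)$. By the previous paragraph, $r_k^*=g_k(r_1^*)$. Iterate $\bar r\leq\Phi_1(\bar r)$ on the particles that have not been stopped, and bound their factors by $1$. In the limit this gives $\bar r_k\leq g_k(\bar r_1)$.

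The power series $g_1$ is convex, with $g_1(0)>0$, $g_1(r_1^*)=r_1^*<1$ and $g_1(1-)\leq1$. Hence $g_1(s)<s$ on $(r_1^*,1)$. Therefore $\bar r_1\leq r_1^*$, and $\bar r_k\leq g_k(r_1^*)=r_k^*$, as required. Since $\xi\geq1$ for $k\geq2$, we also have $r_k^*\leq r_1^*<1$, which proves the last claim.
\end{proof}

\begin{lemma}[Uniqueness]\label{lem:uniq}
There is at most one admissible solution of density $q$.
\end{lemma}

\begin{proof}
If $\gamma=1$ and $\eta\leq\eta_c$, then $r_1=1$ by Lemma~\ref{lem:pair}, so $\mu_t=(1-q)\nu_0+q\nu_1$. Otherwise $\kappa=\sup_{k\geq1}|\gamma r_k^*|<1$.

For finite $A\subset\T$ let $M_t(A)=\mu_t(\prod_{x\in A}\sigma_x)$. Let $\delta_t(A)$ be the difference of these moments for two admissible solutions, and let $\bar\delta(A)=\sup_t|\delta_t(A)|$. We show by induction on $j=|A|$ that $\bar\delta(A)=0$. For $j\leq2$ this is Lemma~\ref{lem:pair}. Let $j\geq3$, and let $\ell=\ell(A)$ be the number of edges of the subtree spanned by $A$.

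An edge $e=xy$ of this subtree splits $A$ into $A_1$, on the side of $x$, and $A_2$. The moment of $A$ under $\cR_e\mu_t$ is
\[
M(A_1)M(A_2)+\frac{\gamma}{q(1-q)}\bigl[M(A_1\cup\{x\})-qM(A_1)\bigr]\bigl[M(A_2\cup\{y\})-qM(A_2)\bigr].
\]
If $|A_1|,|A_2|\geq2$, then all these sets have fewer than $j$ points, and the expression is the same for both solutions. If $A_2=\{v\}$, then the last bracket equals $q(1-q)r^*_{\mathrm{dist}(y,v)}$, and the two expressions differ by $\gamma r^*_{\mathrm{dist}(y,v)}\delta_t(A_1\cup\{x\})$. The coefficient has modulus at most $\kappa$ unless $y=v$, which happens for at most $j$ edges.

Let $\delta^*=\sup_{|A|=j}\bar\delta(A)$ and $A^{v,w}=(A\setminus\{v\})\cup\{w\}$. Integrating \eqref{flow} from $-\infty$, as in \eqref{mild}, we obtain
\begin{equation}\label{maxp}
(\eta dj+\ell)\,\bar\delta(A)\leq\eta\sum_{v\in A}\sum_{w\sim v}\bar\delta(A^{v,w})+\bigl[\ell-(1-\kappa)(\ell-j)^+\bigr]\delta^* .
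\end{equation}
Suppose that $\delta^*>0$. If $\ell>j$, then \eqref{maxp} gives $\bar\delta(A)\leq(1-\frac{1-\kappa}{\eta dj+j+1})\delta^*$. Up to automorphism there are finitely many sets with $\ell\leq j$, so the supremum is attained. Take a maximiser $A$ with the largest $\ell$. By \eqref{maxp}, every $A^{v,w}$ is also a maximiser. But if $v$ is a leaf of the spanned subtree and $w$ lies outside it, then $\ell(A^{v,w})=\ell(A)+1$. This is a contradiction.
\end{proof}

\section{Action of generator on free slots and coloured subgraph densities}\label{sec3}

\subsection{Observables and a priori bounds}

Let $p_1=q(G)$ and $p_0=1-q(G)$. Let $U_i$ be the number of unsaturated vertices of colour $i$, let $S_i$ be the number of their free slots, and put $L_i=s_{i0}U_0+s_{i1}U_1$. An unsaturated vertex of colour $i$ acquires an edge at rate $L_i+O(1)$.

Call a free slot \emph{$R$-crowded} if there is another free slot within distance $R$, possibly at the same vertex. Let $Z_R$ be the number of such slots. For a coloured tree $F$ and $v\in F$, let $B_{F,v}$ count the embeddings in $\inj(F,G)$ that send $v$ to an unsaturated vertex. We call
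\[
nq,\quad S,\quad S_i,\quad U_i,\quad Z_R,\quad \Gamma_R,\quad \inj(F,\cdot),\quad B_{F,v}
\]
the \emph{observables}. There are countably many, and each changes by $O(1)$ in a transition.

We have $\A S\leq dn-\scc\sum_iU_i(U_i-d)$ and $U_0+U_1\geq S/d$. So we can fix $C_0$ such that $\A S\leq-n$ whenever $S\geq C_0\sqrt n$.

\begin{lemma}[Drifts]\label{lem:drift}
If $S\leq2C_0\sqrt n$, then the total jump rate is $O(n)$, and
\begin{align}
\A S_i&=dnp_i-U_iL_i+O(\sqrt n),\label{dS}\\
\A Z_R&\leq C(\sqrt n+\Gamma_R)-d^{-1}(L_0\wedge L_1)Z_R,\label{dZ}\\
\A\Gamma_R&\leq CZ_R-\Gamma_R,\label{dG}\\
\A B_{F,v}&=(d-\deg_Fv)\inj(F,G)-L_iB_{F,v}+O\bigl(\sqrt n\,(1+Z_R)\bigr).\label{dB}
\end{align}
In \eqref{dB}, $i$ is the colour of $v$ and $R$ is the number of vertices of $F$.
\end{lemma}

\begin{proof}
The bound on the jump rate is clear. Colour changes and edge removals within a fixed distance of a free slot occur at total rate $O(\sqrt n)$. Removals create free slots of colour $i$ at rate $dnp_i-S_i$, and connections use them at rate $U_i(L_i+O(1))$. This gives \eqref{dS}.

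A removal increases $Z_R$ only if the edge is within distance $R$ of a free slot or lies on a cycle of length at most $R+1$. A connection never makes a slot crowded, because it leaves unchanged the $R$-ball around any uncrowded slot that it does not use. At least $Z_R/d$ vertices carry crowded slots, which gives \eqref{dZ}.

A new cycle of length at most $R+1$ requires a connection between unsaturated vertices within distance $R$ of each other. There are at most $CZ_R$ such pairs. Each cycle is destroyed at rate at least $1$, and \eqref{dG} follows.

An embedding that sends $v$ to a saturated vertex enters $B_{F,v}$ when one of the $d-\deg_Fv$ other edges at that vertex is removed. A connection between two uncrowded slots deletes from $B_{F,v}$ the embeddings that send $v$ to one of the two vertices, and has no other effect on it. The remaining connections occur at rate $O(\sqrt nZ_R)$. Since $B_{F,v}=O(\sqrt n)$, we get \eqref{dB}.
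\end{proof}

\begin{lemma}[A priori bounds]\label{lem:good}
There are events $\cE_n$ with $\PP(\cE_n)\to1$ on which the following hold, uniformly in $0\leq s\leq t\leq n^2$. We have $S(G^n_t)\leq2C_0\sqrt n$, and $\Gamma_R(G^n_t)=o(n)$ for every $R$. For every observable $X$ and all $n\geq n_0(X)$,
\begin{equation}\label{mart}
\Bigl|X(G^n_t)-X(G^n_s)-\int_s^t\A X(G^n_{s'})\,\dd s'\Bigr|\leq n^{3/4}(t-s)+n^{1/3}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\zeta$ be the first time that $S>2C_0\sqrt n$, and let $M$ be the Dynkin martingale of $X$ stopped at $\zeta$. The jumps are bounded and occur at rate $O(n)$. Hence $\exp(\lambda M_t-C\lambda^2nt)$ is a supermartingale for $|\lambda|\leq1$. With $\lambda=\pm n^{-1/4}/C$, the maximal inequality gives, for fixed $s$,
\[
\PP\bigl(|M_t-M_s|>n^{3/4}(t-s)+\tfrac13n^{1/3}\text{ for some }t\geq s\bigr)\leq2\exp(-cn^{1/12}).
\]
Take a union bound over $s\in n^{-1}\mathbb Z\cap[0,n^2]$, and compare a general $s$ with the preceding grid point. This gives \eqref{mart} up to time $\zeta\wedge n^2$, with probability tending to $1$. Let $\cE_n$ be the event that this holds for the first $m_n$ observables, where $m_n\to\infty$ slowly enough.

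If $\A X\leq-n^{3/4}$ whenever $X\geq x$, then \eqref{mart} keeps $X$ below $(x\vee X(G_0^n))+n^{1/3}+C$. For $X=S$ this shows that $\zeta>n^2$ on $\cE_n$. For $X=\Gamma_R$ it applies with $x=2n^{3/4}$, by \eqref{dG}.
\end{proof}

In Lemma~\ref{lem:fast}, Proposition~\ref{prop:flow} and Lemma~\ref{lem:late} we fix, for each $n$, an arbitrary trajectory in $\cE_n$. These statements are deterministic, and they hold equally along subsequences.

\subsection{Equilibration of the free slots}

\begin{lemma}[Fast time scale]\label{lem:fast}
Let $n^{-1/4}\leq t_n\leq2n^{3/2}$, and suppose that $G^n_{t_n}\to\mu\in\cP$, where $\mu$ has density $q\in(0,1)$. Then, at time $t_n$, the quantities $U_i/\sqrt n$ and $L_i/\sqrt n$ converge to positive limits $\bar U_i$ and $\bar L_i$ that depend only on $q$. Moreover, with $i$ the colour of $v$ in the second formula,
\begin{equation}\label{fast}
\frac{d\,s_{ij}}{\bar L_i\bar L_j}=1+\gamma(q)\varphi(i)\varphi(j),\qquad
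\frac{B_{F,v}}{\sqrt n}\to\frac{(d-\deg_Fv)\,\alpha_F\,t_F(\mu)}{\bar L_i}.
\end{equation}
\end{lemma}

\begin{proof}
For $X$ among $S_i,U_i,Z_R,B_{F,v}$, consider $s\mapsto n^{-1/2}X(G^n_{t_n+s/\sqrt n})$. These functions are bounded. By \eqref{mart} and $\A X=O(n)$, they are uniformly Lipschitz up to an error $o(1)$. Along a subsequence they all converge, locally uniformly on $\R$, to bounded Lipschitz functions $\bar X$. On this time scale $q$ and the $t_F$ change by $o(1)$.

Put $\bar L_i=\sum_js_{ij}\bar U_j$, $p_1=q$ and $p_0=1-q$. Lemma~\ref{lem:drift} gives, almost everywhere,
\[
\bar S_i'=dp_i-\bar U_i\bar L_i,\qquad \bar Z_R'\leq-d^{-1}(\bar L_0\wedge\bar L_1)\bar Z_R .
\]
Thus $\bar S_i'\geq dp_i-C\bar S_i$ on all of $\R$, which forces $\bar S_i\geq c$. Hence $\bar U_i$ and $\bar L_i$ are bounded away from $0$. The bounded function $\bar Z_R$ then decays exponentially on all of $\R$, so it vanishes. Since $0\leq S_i-U_i\leq Z_R$, we get $\bar S_i=\bar U_i$ and
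\[
\bar U_i'=dp_i-\scc\bar U_i^2-\sdd\bar U_0\bar U_1 .
\]
Let $(\delta_0,\delta_1)$ be the difference of two solutions of this system that are bounded and bounded away from $0$. The difference of the last terms has the form $x_0\delta_0+x_1\delta_1$ with $x_0,x_1\geq0$, so it does not increase $|\delta_0|+|\delta_1|$. Hence $(|\delta_0|+|\delta_1|)'\leq-c(|\delta_0|+|\delta_1|)$, and there is only one such solution on $\R$. It equals its time shifts, so it is constant, with $\bar U_i\bar L_i=dp_i$.

Now \eqref{dB} gives $\bar B_{F,v}'=(d-\deg_Fv)\alpha_Ft_F(\mu)-\bar L_i\bar B_{F,v}$. The only bounded solution on $\R$ is the constant in \eqref{fast}. None of these limits depends on the subsequence.

Finally, let $k_{ij}=ds_{ij}/(\bar L_i\bar L_j)$. This matrix is symmetric, and $\sum_jk_{ij}p_j=\sum_js_{ij}\bar U_j/\bar L_i=1$. So $k_{ij}p_ip_j$ is a law on $\{0,1\}^2$ with both marginals Bernoulli$(q)$, and $k_{ij}=1+\gamma\varphi(i)\varphi(j)$ with $\gamma$ its correlation coefficient. If $\sdd=0$, then $\gamma=1$. Otherwise $|\gamma|<1$ and $\sdd^2k_{00}k_{11}=\scc^2k_{01}^2$. As $k_{01}=1-\gamma$ and $k_{00}k_{11}=(1-\gamma)^2+\gamma/(q(1-q))$, this is \eqref{gamma}.
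\end{proof}

\subsection{Evolution of coloured subgraph densities}

\begin{proposition}[Limit points are solutions]\label{prop:flow}
Let $0\leq t_n\leq n^{3/2}$, and suppose that $t_n\to t_\infty\in[0,\infty]$ and $q^n_{t_n}\to q\in(0,1)$. Along a subsequence, $s\mapsto G^n_{(t_n+s)\vee0}$ converges locally uniformly on $\R$ to a continuous path $(\mu_s)$ in $\cP$ of density $q$, which solves \eqref{flow} on $(-t_\infty,\infty)$.
\end{proposition}

\begin{proof}
Since $\A t_F=O(1)$ and $\A q=0$, the convergence and the constancy of the density follow from \eqref{mart}, the Arzel\`a--Ascoli theorem and Lemma~\ref{lem:comp}. Let $f$ be the indicator of the colouring of $F$. By \eqref{mart} and dominated convergence, it remains to show that $\A t_F(G^n_{t_n+s})$ converges to the right-hand side of \eqref{flow} for each $s>-t_\infty$.

The contribution of colour changes tends to $\mu_s(\Omega f)$, because all but $o(n)$ embeddings of the uncoloured tree have the same neighbourhood as in $\T$. The contribution of removals is exactly $-|E(F)|\,t_F$.

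An embedding created by a connection maps exactly one edge $e=vw$ of $F$ to the new edge. Let $F'\ni v$ and $F''\ni w$ be the components of $F-e$, and let $i,j$ be the colours of $v,w$. Such embeddings are created at rate $s_{ij}B_{F',v}B_{F'',w}+O(\sqrt n)$. The error accounts for pairs of embeddings that intersect or that send $v,w$ to adjacent vertices. Since
\[
(d-\deg_{F'}v)\,\alpha_{F'}\,(d-\deg_{F''}w)\,\alpha_{F''}=d\,\alpha_F,
\]
Lemma~\ref{lem:fast} shows that this rate, divided by $n\alpha_F$, tends to
\[
\bigl(1+\gamma(q)\varphi(i)\varphi(j)\bigr)\,t_{F'}(\mu_s)\,t_{F''}(\mu_s)=(\cR_e\mu_s)(f).\qedhere
\]
\end{proof}

\subsection{Evolution of discordant walks}

Errors of size $o(n)$ are too large for a proof that the last discordant edge disappears. We therefore need a sharper, one-sided estimate when $\sdd=0$.

Let $\widehat G$ be the $d$-regular graph obtained from $G$ by attaching an infinite tree at every free slot. All vertices of a tree attached to $x$ receive the colour $\sigma_x$. A \emph{$k$-walk} is a non-backtracking walk $(x_0,\dots,x_k)$. Put $H_0=0$ and
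\[
H_k(G)=(d-1)^{-(k-1)}\,\#\bigl\{k\text{-walks in }\widehat G\text{ with }\sigma_{x_0}\neq\sigma_{x_k}\bigr\},\qquad k\geq1,
\]
so that $H_1=2D$. Let $Y(G)$ be the sum, over all free slots, of the number of discordant edges at the vertex that carries the slot.

\begin{lemma}[Action of generator on discordant walks]\label{lem:walk}
Let $\sdd=0$ and $K\in\N$. For every $G\in\cG_n$ the sequence $(H_k)$ satisfies \eqref{tri}, and
\[
\A H_k\leq(\Lambda H)_k+C(Y+\Gamma_K),\qquad 1\leq k\leq K .
\]
\end{lemma}

\begin{proof}
A walk of positive length can be extended at either end in $d-1$ ways. Hence
\begin{equation}\label{stat}
\#\bigl\{k\text{-walks with }\sigma_{x_i}\neq\sigma_{x_j}\bigr\}=(d-1)^{k-1}H_{j-i},\qquad 0\leq i\leq j\leq k,
\end{equation}
which implies \eqref{tri}. For $k\leq K$, at most $C\Gamma_K$ of the $k$-walks repeat a vertex.

Let $e$ be an edge of $\widehat G$. Deleting all traversals of $e$ breaks a $k$-walk $\omega$ into segments. Let $\beta_e(\omega)$ be the number of segments whose ends have different colours. For $e\in E(G)$ we claim that
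\begin{equation}\label{cut}
(d-1)^{k-1}\bigl[H_k(G-e)-H_k(G)\bigr]=\sum_{\omega}\bigl(\beta_e(\omega)-\I[\sigma_{x_0}\neq\sigma_{x_k}]\bigr),
\end{equation}
where the sum runs over the $k$-walks in $\widehat G$. To see this, consider the non-backtracking walks $(x_i,\dots,x_j)$ in $\widehat G-e$, with $0\leq i<j\leq k$, such that $\sigma_{x_i}\neq\sigma_{x_j}$, $x_i\in e$ if $i>0$, and $x_j\in e$ if $j<k$. Give each the weight $(d-1)^{(i-1)^++(k-j-1)^+}$. Extending these walks through $e$ shows that the total weight is $\sum_\omega\beta_e(\omega)$. Extending them into the two trees that replace $e$ shows that it is $(d-1)^{k-1}H_k(G-e)$. This proves \eqref{cut}.

\smallskip\noindent\emph{Connections.} If $e$ is concordant, then every summand in \eqref{cut} is non-negative. New edges are concordant, so a connection never increases $H_k$.

\smallskip\noindent\emph{Removals.} The edges of the attached trees are concordant. So we obtain an upper bound by summing the right-hand side of \eqref{cut} over all edges of $\widehat G$. A walk without repeated vertices contributes
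\[
\sum_{i=1}^k\bigl(\I[\sigma_{x_0}\neq\sigma_{x_{i-1}}]+\I[\sigma_{x_i}\neq\sigma_{x_k}]-\I[\sigma_{x_0}\neq\sigma_{x_k}]\bigr).
\]
By \eqref{stat}, removals contribute at most $2\sum_{i<k}H_i-kH_k+C\Gamma_K$ to $\A H_k$.

\smallskip\noindent\emph{Colour changes.} First suppose that the attached trees keep their colours. For a walk with $x_0\neq x_k$, each end copies each of its neighbours at rate $\eta$. One neighbour shortens the walk and $d-1$ neighbours extend it. By \eqref{stat}, the contribution is $aH_{k+1}+bH_{k-1}-(a+b)H_k+O(\Gamma_K)$. In fact, when an unsaturated vertex changes colour, its attached trees change with it. This alters the contribution only of walks through that vertex, and it happens at rate at most $\eta Y$.
\end{proof}

\section{Proof of the main results}\label{sec4}

\subsection{Proof of Theorem~\ref{thm1} and convergence to equilibrium}

For $0<\eps<u\wedge(1-u)$, let $\zeta_\eps$ be the first time that $q^n_t\notin(\eps,1-\eps)$.

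\begin{lemma}[Late limits are admissible]\label{lem:late}
If $t_n\to\infty$ and $t_n\leq\zeta_\eps\wedge n^{3/2}$, then every limit in Proposition~\ref{prop:flow} is an admissible solution.
\end{lemma}

\begin{proof}
Only the case $\sdd=0$, $\eta>\eta_c$ needs an argument. Define $h_k(G)$ as the sum of $t_F(G)$ over the colourings $F$ of a path of length $k$ whose ends differ, divided by $2q(G)(1-q(G))$. Let $V$ be as in Lemma~\ref{lem:pi}. By \eqref{heq}, along any solution,
\[
\dot V\geq\tfrac12\chi V-CV^2 .
\]
Using \eqref{init}, choose $\delta>0$ such that the right-hand side is positive at $V=\delta$ and $V(h(G^n_0))\geq2\delta$ for large $n$.

We claim that $V(h(G^n_t))>\delta$ for all $t\leq\zeta_\eps\wedge n^{3/2}$ when $n$ is large. If not, apply Proposition~\ref{prop:flow} along a subsequence at the first times $t_n'$ at which $V\leq\delta$. The limit has $V\geq\delta$ for $s\leq0$ and $V=\delta$ at $s=0$. Also $\lim t_n'>0$, since $V$ starts at or above $2\delta$. Hence $\dot V\leq0$ at $s=0$, a contradiction.

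A limit around the times $t_n$ therefore has $V\geq\delta$ for $s\leq0$. The differential inequality extends this to $s>0$. Since $V\leq h_1\sum_kk\pi_k$ by \eqref{tri}, the limit is admissible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}]
Part (a) follows from Lemmas~\ref{lem:psi} and~\ref{lem:surv}, together with $|r_1^*(\gamma)|\leq\E_1|\gamma|^N<1$ for $|\gamma|<1$.

For (b), run the finite process with $u=q$ and take $t_n=\log n$. By \eqref{mart}, $q^n_t\to q$ uniformly on $[0,t_n]$. So Lemma~\ref{lem:late} produces an admissible solution. It is unique by Lemma~\ref{lem:uniq}. Its time shifts are admissible too, so it is constant.

Formula \eqref{arch} is Lemma~\ref{lem:pair}. Let $q_m\to q\in(0,1)$. Every limit point of $\nu_{q_m}$ is a constant solution of density $q$ that satisfies \eqref{arch}. It is therefore admissible and equal to $\nu_q$. Continuity at $0$ and $1$ holds because $\nu_0$ and $\nu_1$ are the only elements of $\cP$ with these densities.
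\end{proof}

\subsection{Proof of Theorem~\ref{thm2}}

Fix $\eps$. By Lemma~\ref{lem:late} and Theorem~\ref{thm1}, every sequence of trajectories in $\cE_n$ and times $t_n\in[T_n,\zeta_\eps\wedge n^{3/2}]$ has a subsequence along which $\dsub(G^n_{t_n},\nu_{q^n_{t_n}})\to0$. Hence the supremum over this time interval tends to $0$, uniformly on $\cE_n$.

By the maximal inequality for the martingale $q^n$, with probability at least $1-\sqrt\eps$ we have $q^n_t\wedge(1-q^n_t)\leq\sqrt\eps$ for all $t\geq\zeta_\eps$. At such times $t\leq n^{3/2}$, on $\cE_n$, both $G^n_t$ and $\nu_{q^n_t}$ are close to the same point mass, by Lemma~\ref{lem:comp} and Theorem~\ref{thm1}(c). The error vanishes uniformly as $n\to\infty$ and then $\eps\downarrow0$. This proves \eqref{collapse}.

If $F$ is an edge with colours $1$ and $0$, then $t_F(G)=D/(dn)$. So \eqref{collapse} and \eqref{arch} give
\begin{equation}\label{Dlim}
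\sup_{\log n\leq t\leq n^{3/2}}\bigl|n^{-1}D(G^n_t)-d\,\theta(\gamma(q^n_t))\,q^n_t(1-q^n_t)\bigr|\to0\quad\text{in probability.}
\end{equation}
The martingale $q^n_{nt}$ has jumps of size $1/n$ and predictable quadratic variation $\int_0^t2\eta n^{-1}D(G^n_{ns})\,\dd s$, with a bounded integrand. It is therefore tight, with continuous limits. By \eqref{Dlim}, every limit is a martingale with quadratic variation $\int_0^t2\eta d\,\theta(\gamma(Q_s))Q_s(1-Q_s)\,\dd s$, and hence a weak solution of \eqref{sde}.

The function $\theta\circ\gamma$ is constant if $\sdd=0$. If $\sdd>0$, it is smooth on $[0,1]$, because $\gamma$ is smooth with values in $(-1,1)$ and $\theta$ is a power series there. So the coefficient in \eqref{sde} is H\"older continuous with exponent $\frac12$. For a one-dimensional equation without drift this implies uniqueness in law \citep{YW71}, which proves the convergence of $q^n_{nt}$. The last assertion follows from \eqref{collapse} and the continuity of $q\mapsto\nu_q$.\qed

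\subsection{Proof of Theorem~\ref{thm3}}

\begin{proof}[Proof of (a)]
\emph{Step 1 (Lyapunov function).} By \eqref{mart} and Lemmas~\ref{lem:comp} and~\ref{lem:fast}, there is a $c_0>0$ such that, on $\cE_n$ and for large $n$,
\begin{equation}\label{reg}
U_0\wedge U_1\geq c_0\sqrt n,\qquad S\leq2C_0\sqrt n
\end{equation}
throughout $[1,\log^2n]$. Let $\zeta$ be the first time $t\geq1$ at which \eqref{reg} fails. Under \eqref{reg} we have
\[
\A Y\leq CD-c\sqrt n\,Y .
\]
Indeed, $Y$ increases only through colour changes and through removals next to a discordant edge, which together occur at rate $O(D)$. Every unsaturated vertex is connected at rate at least $c\sqrt n$, and then loses at least a fraction $1/d$ of its contribution to $Y$.

Take $K$ and $V$ from Lemma~\ref{lem:pi}, and put
\[
\cV=V(H)+\lambda_1n^{-1/2}Y+\lambda_2\Gamma_K+\lambda_3n^{-1/2}Z_K .
\]
Under \eqref{reg}, Lemmas~\ref{lem:pi}, \ref{lem:drift} and~\ref{lem:walk} give
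\[
\begin{split}
\A\cV\leq{}&\tfrac12\chi V(H)+C\lambda_1n^{-1/2}D+(C-c\lambda_1)Y\\
&+(C-\lambda_2+C\lambda_3n^{-1/2})\Gamma_K+(C\lambda_2-c\lambda_3)Z_K+C\lambda_3,
\end{split}
\]
with constants that do not depend on the $\lambda_i$. Choose $\lambda_1,\lambda_2$ large, and then $\lambda_3$ large. Since $\chi<0$ and $V(H)\geq2\pi_1D$, there is a $c_1>0$ such that $\A\cV\leq-c_1\cV+C$ for large $n$. As $0\leq\cV\leq Cn$, Dynkin's formula for $\ee^{c_1t}\cV$, stopped at $\zeta$, yields
\begin{equation}\label{decay}
\E\bigl[D(G^n_t);\,t<\zeta\bigr]\leq Cn\ee^{-c_1t}+C,\qquad t\geq0 .
\end{equation}

\emph{Step 2 (Extinction).} Let $m=\lceil c_1^{-1}\log n\rceil$ and fix $M\in\N$. Call an integer $t\in[m,2m)$ \emph{good} if $D(G^n_t)\leq M$. By \eqref{decay} and Markov's inequality, the probability that $\zeta>2m$ and fewer than $m/2$ integers are good is at most $C/M$.

A given edge is removed within one time unit, and before it is used for copying, with probability $p_*=(1-\ee^{-1-2\eta})/(1+2\eta)$. These events are independent for different edges. If they occur for all edges that are discordant at time $t$, then $\tau^n\leq t+1$. By the strong Markov property at successive good times,
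\[
\PP(\tau^n>2m)\leq\PP(\zeta\leq2m)+C/M+(1-p_*^M)^{m/2}.
\]
Letting $n\to\infty$ and then $M\to\infty$ gives the upper bound on $\tau^n$. By \eqref{decay}, the expected number of colour changes before $\zeta\wedge2m$ is $O(n)$. Hence $J^n/n$ is tight, and the martingale $q^n$ stopped at that time has variance $O(1/n)$. So $q^n_{\tau^n}\to u$ in probability.

\emph{Step 3 (Lower bound).} By \eqref{init}, $G^n_0$ has $cn$ vertex-disjoint discordant edges. Generate the colour changes at each vertex by thinning a Poisson clock of rate $\eta d$. For each of these edges, independently, neither its removal clock nor the clocks at its endpoints ring before time $t$ with probability $\ee^{-(1+2\eta d)t}$. For $t=\log n/(2+4\eta d)$, this happens for at least one edge with probability tending to $1$.
\end{proof}

\begin{proof}[Proof of (b)]
Now $Q$ is a Fisher--Wright diffusion with $\theta(1)>0$. The process $q^n_t(1-q^n_t)$ is a supermartingale that is constant after $\tau^n$. By Theorem~\ref{thm2}, for every $t$,
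\[
\limsup_{n\to\infty}\E\bigl[q^n_{\tau^n}(1-q^n_{\tau^n})\bigr]\leq\E[Q_t(1-Q_t)]=u(1-u)\,\ee^{-2\eta d\theta(1)t}.
\]
So $q^n_{\tau^n}(1-q^n_{\tau^n})\to0$ in probability. Since $\E q^n_{\tau^n}\to u$, the Bernoulli limit follows.

On $\{\tau^n\leq nt\}$ we have $D(G^n_{nt})=0$. Hence \eqref{Dlim} gives
\[
\limsup_{n\to\infty}\PP(\tau^n\leq nt)\leq\PP(Q_t\in\{0,1\}),
\]
and the right-hand side tends to $0$ as $t\downarrow0$.

Finally, the directions of the colour changes can be generated by independent fair coins. The successive values of $nq^n$ are then the first $J^n$ steps of a simple random walk started at $nq^n_0$. So $J^n$ is at most the exit time of this walk from $(0,n)$. For each $\eps>0$, with probability tending to $1$, it is at least the exit time from $(\eps n,(1-\eps)n)$. Donsker's theorem, followed by $\eps\downarrow0$, gives the limit of $J^n/n^2$.
\end{proof}

\end{document}
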